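\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\La}{\Lambda}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Gaussian Law for Resonance Widths in Crossed Electric and Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak electric field $F$ turns the impurity states of a planar electron in a magnetic field $B$ into resonances. For potentials with Gaussian decay we bound their widths by a Gaussian in $1/F$ with the optimal constant. For compactly supported potentials and simple eigenvalues we prove that the width is $\exp(-(1+o(1))Bd^2/F^2)$, with $d$ the distance to a Landau level, for all $F$ outside a very thin set. This is the behaviour conjectured by Gyger and Martin. The exceptional set cannot be omitted: we construct a smooth potential well whose ground state survives as an embedded eigenvalue along a sequence of fields tending to zero.
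\end{abstract}

\section{Introduction}

This paper is concerned with the rate at which a weak electric field destroys the localised states of a two-dimensional electron in a magnetic field. The Hamiltonian is
$$H(F)=H_L+V-Fx .$$
Here $H_L$ is the Landau Hamiltonian with field $B>0$ and levels $\La_n=(2n+1)B$, $n\in\N=\{0,1,\dots\}$, the electric field is $F>0$, and $V$ is a real impurity potential.

For $F=0$ the potential creates discrete eigenvalues off the Landau levels. Let $E_0$ be one of them and put $d=\min_n|\La_n-E_0|$. For $F>0$ the spectrum fills the real line, and $E_0$ becomes a resonance $E(F)$ of width $\Gamma(F)=-2\Im E(F)$. We ask how small $\Gamma(F)$ is as $F\to0$, and whether it can vanish.

Without magnetic field the widths are exponentially small in $1/F$, see \cite{HS} for the hydrogen atom. In crossed fields Gyger and Martin \cite{GM} solved the case of a point interaction and found $\Gamma=\exp(-Bd^2/F^2+O(1/F))$. They conjectured that the impurity states of every short range potential have finite, Gaussian long life-times in a weak field. Ferrari and Kova\v r\'{\i}k \cite{FK} considered potentials which are analytic and Gaussian decaying in $x$ and have bounded support in $y$. They proved, with an unspecified $R>0$, that
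\begin{equation}\label{FK}
\Gamma(F)\le C\exp\big(-R/F^{2(1-\varepsilon)}\big),\qquad\varepsilon>0 .
\end{equation}
(Their corollary on life-times is stated with $\varepsilon=0$, but the constants and the range of $F$ in their proof depend on $\varepsilon$.) To our knowledge \eqref{FK} is the best bound in this regime, and no lower bound is known for regular potentials. Other works on magnetic Stark resonances treat strong magnetic fields \cite{Wa,DP1} or the semiclassical limit \cite{KY}.

Whether $\Gamma$ can vanish was left open in \cite{GM,FK}. It has been conjectured that $H(F)$ has no eigenvalues at all, see \cite{DP2,DKP}. This is known at large energies \cite{DP3} and for potentials whose support is narrow enough in $y$ \cite{DKP}. The weak field results of \cite{DP2} concern energies outside the spectrum of $H(0)$. Embedded eigenvalues were known for a non-local interaction of rank one \cite{GM}, and unusually small widths at special fields were found numerically for a point interaction \cite{KK}.

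We now describe our results, which are stated precisely in Section \ref{main}. If $V$ decays like $e^{-\nu x^2}$ in $x$ and like any Gaussian in $y$, then
\begin{equation}\label{I1}
\limsup_{F\to0}F^2\log\Gamma(F)\le-Bd^2\sqrt{\frac{\nu}{\nu+B}} ,
\end{equation}
and this constant is optimal for every $\nu$ (Theorem \ref{T1}). No regularity of $V$ is needed, so \eqref{I1} covers all the potentials of \cite{FK}. If $V$ has compact support and $E_0$ is simple, we also prove a matching lower bound. Outside a set of fields whose measure in $(0,\delta)$ is smaller than any power of $\delta$,
\begin{equation}\label{I2}
\log\Gamma(F)=-\frac{B(\La-E_0)^2}{F^2}+O\Big(\frac{\log^2F}{F}\Big),
\end{equation}
where $\La$ is a fixed Landau level (Theorem \ref{T2} and Corollary \ref{cor}). It is the nearest one if $\int V\D y\not\equiv0$, for instance if $V$ has a sign, and $E_0$ is not midway between two levels. Finally, there is $V\in C_0^\infty$, $V\le0$, whose ground state has $\Gamma(F_j)=0$ for a sequence $F_j\to0$ (Theorem \ref{T3}). Thus the conjecture of Gyger and Martin is true for most small fields but not for all of them, and the conjecture on the absence of eigenvalues is false. A related cancellation of tunnelling occurs in magnetic double wells \cite{BFG}.

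In Section \ref{aux} we continue the free resolvent analytically and derive a formula of golden rule type, which writes $\Gamma$ as a sum over the Landau levels. The Gaussian weights used there are suggested by the work on magnetic eigenfunctions in \cite{Er,CN}. In Section \ref{chan} we let $F$ vary in a complex sector, as in the Borel summation of the Stark effect \cite{GG}. Each decay amplitude then either vanishes identically or is rarely small. To exclude the first alternative we compare two lateral continuations to all orders, in the spirit of \'Ecalle's treatment of Stokes phenomena \cite{Ec}, and pass to large imaginary $F$. A lemma from function theory and the two examples are deferred to the appendices.

\section{The Model}\label{model}

We use units in which the mass is $1/2$ and the charge and $\hbar$ equal $1$, so that $H_L=(-i\partial_x+By)^2-\partial_y^2$ on $L^2(\R^2)$. The potential is real and measurable, and satisfies one of the following conditions.
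\begin{itemize}
\item[$(G_\nu)$] $|V(x,y)|\le V_0\,e^{-\nu x^2-\nu'y^2}$, where $\nu,\nu',V_0>0$.
\item[$(K)$] $V$ is bounded and has compact support.
\end{itemize}
The potentials of \cite{FK} satisfy $(G_\nu)$ with the same $\nu$, and $(K)$ implies $(G_\nu)$ for all $\nu$.

A dilation replaces $(B,F,\nu,E_0)$ by $(1,FB^{-3/2},\nu/B,E_0/B)$, so we take $B=1$ in all proofs. Conjugation by $e^{i(xy+Fy/2)}$ then turns $H(F)$ into
$$H_L-Fp_y+V+F^2/4,\qquad\text{where now}\quad H_L=p_x^2+(p_y-x)^2 .$$
We work in this gauge and drop the real constant $F^2/4$. We write $\bx=(x,y)$, $(f,g)=\int fg$, $\langle f,g\rangle=(\bar f,g)$ and $f\otimes g=(g,\cdot\,)f$. With the normalised Hermite functions $h_n$ and $k\in\C$ put
$$\psi_{n,k}=e^{iky}h_n(x-k),\qquad\tilde\psi_{n,k}=e^{-iky}h_n(x-k),\qquad P_n(k)=\psi_{n,k}\otimes\tilde\psi_{n,k}.$$
For $F\ge0$ and $\Im z>0$ the free resolvent is
\begin{equation}\label{spec}
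R(z,F)=(H_L-Fp_y-z)^{-1}=\sum_n\frac1{2\pi}\int_\R\frac{P_n(k)}{\La_n-Fk-z}\D k .
\end{equation}
We call $n$ a \emph{channel}, put $d_n=|\La_n-E_0|$, and denote the pole of the $n$-th integrand by
$$k_n=k_n(z,F)=(\La_n-z)/F .$$

Let $w_a=e^{-ax^2-\nu'y^2/2}$ and $\sigma_*=\frac12(\nu+\sqrt{\nu^2+\nu})$. We fix $\sigma\in[\nu/2,\sigma_*)$. Then
\begin{equation}\label{sig}
4\sigma(\sigma-\nu)<\nu,\qquad\sigma-\nu<\tfrac14,\qquad
\kappa:=\frac{2\sigma_*}{2\sigma_*+1}=\sqrt{\frac\nu{\nu+1}} .
\end{equation}
Let $\mathcal H=w_\sigma L^2$, with norm $\|f/w_\sigma\|$, and $\tn A=\|w_{\nu-\sigma}Aw_\sigma\|_{HS}$. Since $|V|\le V_0w_\sigma w_{\nu-\sigma}$, the Hilbert--Schmidt norm of $VA$ on $\mathcal H$ is at most $V_0\tn A$. Lemma \ref{cont} below continues $R(z,F)$ in this norm from $\Im z>0$ to a disc $D$ centred at $E_0$. We call the continuation $R^+(z,F)$.

\begin{defin}
The resonances of $H(F)$ in $D$ are the zeros of the regularised determinant $\det_2(1+VR^+(z,F))$ on $\mathcal H$. They are the points at which $f+VR^+(z,F)f=0$ has a solution $0\ne f\in\mathcal H$.
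\end{defin}

The determinant does not depend on $\sigma$, because the weights cancel in the traces of the powers of $VR^+$.

\begin{rem}
In \cite{FK} the resonances are the eigenvalues of a complex translate of $H(F)$. Each of them is a pole of the continuation of $\langle g,(H(F)-z)^{-1}g'\rangle$ for some $g,g'$ equal to polynomials times $e^{-a|\bx|^2}$, since the complex translates of these functions are dense. For large $a$ such functions lie in $\mathcal H$, and $(H(F)-z)^{-1}g'=R^+(1+VR^+)^{-1}g'$. So the resonances of \cite{FK} near $E_0$ are resonances in our sense, with the same widths.
\end{rem}

The letters $C,c$ denote positive constants independent of $F$, and $|F|$ is small unless stated otherwise. We write $a\simeq b$ if $a-b=O(e^{-c/F^2})$ as $F\to0$ through positive values.

\section{Auxiliary resolvents}\label{aux}

To control the sum in \eqref{spec} we use Mehler's formula \cite{Sz}: for $t>0$ and $u,u'\in\C$,
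\begin{equation}\label{mehler}
\sum_ne^{-t\La_n}h_n(u)h_n(u')=\frac{\exp\big(-\frac14(u+u')^2\tanh t-\frac14(u-u')^2\coth t\big)}{\sqrt{2\pi\sinh2t}} .
\end{equation}
Inserting $\lambda^{-1}=\int_0^{t_0}e^{-t\lambda}\D t+e^{-t_0\lambda}/\lambda$ in \eqref{spec}, with $t_0>0$, gives
\begin{equation}\label{split}
R(z,F)=Q(z,F)+\sum_n\frac1{2\pi}\int_{\mathcal C_n}\frac{e^{-t_0(\La_n-Fk-z)}}{\La_n-Fk-z}\,P_n(k)\D k ,
\end{equation}
where $\mathcal C_n=\R$ and $Q$ has the kernel
\begin{equation}\label{Q}
\int_0^{t_0}\frac{e^{tz}}{4\pi\sinh t}\exp\Big(-\frac{\coth t}4\big[(x-x')^2+\eta^2\big]+\frac i2(x+x')\eta\Big)\D t,\quad\eta=y-y'-itF .
\end{equation}
For bounded complex $z,F$ this kernel is bounded by
$$C\big(1+\big|\log|\bx-\bx'|\big|\big)\exp\big(-\tfrac14|\bx-\bx'|^2+C|\bx|+C|\bx'|\big).$$
By \eqref{sig} the form $(\nu-\sigma)x^2+\sigma x'^2+\frac14(x-x')^2$ is positive definite. Hence $Q$ is entire in $(z,F)$ for the norm $\tn\cdot$.

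Put $\vartheta=\tanh t_0$ and $\gamma(a)=2a\vartheta/(2a+\vartheta)$. Taking $u'=\bar u$ in \eqref{mehler} and integrating, we get for $2a>-\vartheta$
\begin{equation}\label{wpsi}
\sum_ne^{-t_0\La_n}\|w_a\psi_{n,k}\|^2=C\exp\big(-\gamma(a)(\Re k)^2+(1/\vartheta+1/\nu')(\Im k)^2\big),
\end{equation}
and the same for $\tilde\psi_{n,k}$. By \eqref{sig} we can fix $t_0$ so large that $2(\sigma-\nu)<\vartheta$ and $4\sigma(\sigma-\nu)<\vartheta\nu$. The latter means $\gamma(\sigma)+\gamma(\nu-\sigma)>0$, so the Schwarz inequality gives
\begin{equation}\label{Pn}
\sum_ne^{-t_0\La_n}\tn{P_n(k)}\le Ce^{-c(\Re k)^2+C(\Im k)^2}.
\end{equation}

Choose $\theta\in(0,\pi/8)$ such that \eqref{Pn} is $O(e^{-c|k|^2})$ within the angle $\theta$ of the real axis. Choose $D$ such that $\overline D$ meets $\sigma(H(0))$ only in $E_0$, and such that for $z\in\overline D$ all the numbers $\La_n-z$ lie within an angle less than $\theta/4$ of the real axis. With a small $\bar F>0$ let
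$$S=\{0<|F|<\bar F,\ -\theta/2<\arg F<\pi+\theta/2\}.$$
For $F\in S$ we define $R^\up(z,F)$ by \eqref{split}, with all $\mathcal C_n=e^{i\theta}\R$ if $\arg F\le\pi/2$ and all $\mathcal C_n=e^{-i\theta}\R$ if $\arg F\ge\pi/2$. Near $\arg F=\pi/2$ no pole lies between these lines, so the two definitions agree.

\begin{lem}\label{cont}
The operator $R^\up$ is holomorphic for $z$ near $\overline D$ and $F\in S$, and
$$\tn{R^\up(z,F)-R(z,0)}\le C|F| .$$
For $F>0$ the resolvent continues from $\Im z>0$ to $\overline D$ as
\begin{equation}\label{plus}
R^+=R^\up+\frac iF\sum_{\La_n<E_0}P_n(k_n),\qquad\text{and}\qquad\sum_{n\in\N}\tn{P_n(k_n)}\simeq0 .
\end{equation}
\end{lem}

\begin{proof}
On the contours $Fk$ makes an angle at least $\theta/2$ with the real axis, so $|\La_n-Fk-z|\ge c$. Hence
$$\Big|\frac{e^{t_0Fk}}{\La_n-Fk-z}-\frac1{\La_n-z}\Big|\le C|Fk|\,e^{t_0|Fk|},$$
and the first two claims follow from \eqref{Pn}. If $F>0$ and $\Im z>0$, all $k_n$ lie below $\R$. Turning $\R$ into $e^{i\theta}\R$ we cross exactly those with $\La_n<E_0$. A contour passing above $k_n$, minus one passing below it, contributes $\frac iFP_n(k_n)$. This gives the formula for $R^+$. Finally $\tn{P_n(k_n)}\le Ce^{t_0\La_n-c|k_n|^2}$ and $|k_n|\ge c(1+n)/F$.
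\end{proof}

Under $(K)$ we need a more precise bound. Let $\Omega$ be a square containing $\supp V$, and write
$$\psi_{n,k_n}=e^{-k_n^2/2}u_n,\qquad\tilde\psi_{n,k_n}=e^{-k_n^2/2}\tilde u_n .$$
The functions $u_n,\tilde u_n$ are polynomials in $x-k_n$ times $e^{k_n(x\pm iy)-x^2/2}$. For $z\in\overline D$ and small complex $F$ they are bounded on $\Omega$ by $e^{C_n/|F|}$. If $F>0$ and $z=E_0+O(F)$, then $k_n^2=d_n^2/F^2+O(1/F)$ for each $n$. Using this for finitely many $n$ and \eqref{Pn} for the others, we obtain for every nonempty $\mathcal N\subset\N$
\begin{equation}\label{sharp}
\sum_{n\in\mathcal N}\|P_n(k_n)\|_{L^2(\Omega)\to L^2(\Omega)}\le\exp\Big(-\frac{\min_{n\in\mathcal N}d_n^2}{F^2}+\frac CF\Big).
\end{equation}

\begin{prop}\label{golden}
Let $E_0$ have multiplicity $r$. For small $F>0$ there are exactly $r$ resonances in $D$, counted with multiplicity. Let $E$ be one of them, and let $f+VR^+(E,F)f=0$ with $\|f\|_{\mathcal H}=1$. Then $E=E_0+O(F)$, $\|R(E_0,0)f\|\ge c$, and
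\begin{equation}\label{width}
-2\Im E=\frac{1+O(F)}{F\,\|R(E_0,0)f\|^2}\sum_n|(\tilde\psi_{n,k_n},f)|^2,\qquad k_n=k_n(\Re E,F).
\end{equation}
\end{prop}

\begin{proof}
We have $(1+VR(z,0))^{-1}=1-V(H(0)-z)^{-1}$ on $L^2$. By the Fredholm alternative the inverse on $\mathcal H$ exists for $z\in\overline D\setminus\{E_0\}$, and it is the restriction of this one. So it has a simple pole at $E_0$ with a residue of rank $r$. Consequently its norm is $O(|z-E_0|^{-1})$, and the determinant at $F=0$ has a zero of order $r$ \cite{GS}. Lemma \ref{cont} and Hurwitz's theorem give the number of resonances and $E=E_0+O(F)$. It follows that $f$ is within $O(F)$ of the finite-dimensional kernel of $1+VR(E_0,0)$, whence $\|R(E_0,0)f\|\ge c$.

Keep $f$ fixed and put $\Phi(z)=\langle f,R^+(z,F)f\rangle$. Since $w_\sigma\le w_{\nu-\sigma}$, Lemma \ref{cont} gives
$$\Phi'(z)=\|R(E_0,0)f\|^2+O(F)\qquad\text{for }z=E_0+O(F).$$
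The number $\Phi(E)=-\int V|R^+f|^2$ is real. On the other hand \eqref{spec} gives
$$\Im\Phi(\Re E)=\frac1{2F}\sum_n|(\tilde\psi_{n,k_n},f)|^2 .$$
Integrating $\Phi'$ from $\Re E$ to $E$ and taking imaginary parts yields \eqref{width}.
\end{proof}

\begin{rem}\label{unif}
The proof is unchanged if $V$ is perturbed by a real function which is $O(F)$ in the norm given by $(G_\nu)$. If $E_0$ is a simple eigenvalue for each member of a family of potentials which is compact in that norm, the estimates are uniform on the family.
\end{rem}

\section{Open and closed channels}\label{chan}

In this section $V$ satisfies $(K)$, the eigenvalue $E_0$ is simple with normalised eigenfunction $\phi$, and all operators are restricted to $L^2(\Omega)$. We call a function \emph{tempered} if it is holomorphic in $S$, or in the mirror image of $S$, and is bounded there by $e^{C/|F|}$. The following lemma is proved in Appendix \ref{appA}.

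\begin{lem}\label{cartan}
Let $a\not\equiv0$ be tempered. There is $C$ such that for all small $\delta>0$ and all $t\ge1$ the set
$\{F\in[\delta,2\delta]:|a(F)|<e^{-Ct/\delta}\}$
has measure at most $\delta e^{-t}$. In particular, a tempered function with $a\simeq0$ vanishes identically.
\end{lem}

On the mirror image of $S$ put $R^\dn(z,F)=R^\up(\overline z,\overline F)^*$. As $P_n(k)^*=P_n(\overline k)$, it is given by \eqref{split} with the reflected contours. For $\#\in\{\up,\dn,+\}$ let $T^\#=(1+VR^\#)^{-1}V$. At $F=0$ this is $V-V(H(0)-z)^{-1}V$, whose residue at $E_0$ is $v\otimes\bar v$ with $v=V\phi$. By Lemma \ref{cont},
$$T^\#(z,F)=\frac{Z^\#(F)}{z-E^\#(F)}+\text{a bounded holomorphic function of }z\in D .$$
Here $E^\#=E_0+O(|F|)$ and $Z^\#=v\otimes\bar v+O(|F|)$ has rank one. Its range is the kernel of $1+VR^\#(E^\#,F)$, and $E^+$ is the resonance. Both $Z^\#$ and $E^\#Z^\#$ are integrals over $\partial D$, so they are holomorphic in $F$ for $\#\in\{\up,\dn\}$.

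For $F>0$ and $\#\in\{\dn,+\}$ the residue theorem and the resolvent identity give
\begin{equation}\label{jump}
T^\up-T^\#=T^\#(R^\#-R^\up)T^\up=-\frac iF\sum_ls_l^\#\,T^\#P_l(k_l)T^\up .
\end{equation}
Here $s_l^\dn=\sgn(\La_l-E_0)$, while $s_l^+=-1$ for $\La_l<E_0$ and $s_l^+=0$ otherwise. By \eqref{plus} we get $T^\up\simeq T^\#$ on $\partial D$, and hence $E^\up\simeq E^\#$ and $Z^\up\simeq Z^\#$.

Write $Z^\#=f^\#\otimes g^\#$ with $f^\#=Z^\#v/\langle v,Z^\#v\rangle^{1/2}$. We define the matrix elements and the amplitudes
$$T^\#_{nm}=(\tilde u_n,T^\#u_m),\qquad a_n^\#=(\tilde u_n,f^\#)\big|_{z=E^\#},\qquad\tilde a_n^\#=(g^\#,u_n)\big|_{z=E^\#}.$$
The residue of $T_{nm}^\#$ is $a_n^\#\tilde a_m^\#$. For $\#\in\{\up,\dn\}$ the amplitudes are tempered, and
$$a_n^\up\simeq a_n^\dn,\qquad\tilde a_n^\up\simeq\tilde a_n^\dn,\qquad
\tilde a_n^\dn(F)=\overline{a_n^\up(\overline F)},\qquad E^\dn(F)=\overline{E^\up(\overline F)} .$$
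By Lemma \ref{cartan}, either all four amplitudes with index $n$ vanish identically or none does. We call the channel $n$ \emph{closed} in the first case and \emph{open} in the second.

Multiply \eqref{jump} by $z-E^\#$ and take the residue at $z=E^\up$. The closed channels drop out, and we find
\begin{equation}\label{shift}
(E^\up-E^\#)Z^\up=-\frac iF\sum_{l\text{ open}}s_l^\#\big[(z-E^\#)T^\#P_l(k_l)\big]_{z=E^\up}Z^\up .
\end{equation}

To show that channels are open we pass to large imaginary fields. For all $z\in\C$ and $\Im F>0$ define $R(z,F)$ by \eqref{split}, with $\mathcal C_n=\R+i$ if $\Im k_n\le0$ and $\mathcal C_n=\R-i$ otherwise. If $F=i\tau$ and $\Re z$ is not a Landau level, the contours can be moved to $\R$. Then $R(z,i\tau)$ is the restricted resolvent of the normal operator $H_L-i\tau p_y$. For $z\in D$ and small $F$ near the imaginary axis, $R=R^\up$.

\begin{lem}\label{imag}
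Let $\tau>0$ be arbitrary and $j\in\N$.
\begin{enumerate}
\item For fixed $j$, $\|R(z,i\tau)\|\to0$ as $\tau+|z|\to\infty$ with $\Re z\le2j$.
\item $\sup\{\|R(z,i\tau)\|:\Re z=2j,\ \tau>0\}\to0$ as $j\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The level $n$ contributes $(2\pi F)^{-1}\int_{\mathcal C_n}P_n(k)(k_n-k)^{-1}\D k$ to $R$. On $\mathcal C_n$ we have $|k_n-k|\ge1$, hence $|k_n-k|^{-1}\le(2+|k|)/(1+|k_n|)$. So this contribution has norm at most $C_n/(\tau+|\La_n-z|)$. For $L\ge j$ the levels $n>L$ together contribute at most $1/(\La_{L+1}-2j)$. This proves the first claim.

Let $\Pi_n$ be the projection on the level $n$ and let $\Omega\subset\{|x|\le a\}$. The classical bound $\|h_n\|_\infty\le C(1+n)^{-1/12}$, see \cite{Sz}, gives
$$\|\Pi_n1_\Omega\|^2\le\sup_{k\in\R}\int_{-a}^ah_n(x-k)^2\D x\le C(1+n)^{-1/6}.$$
For $\Re z=2j$ we get $\|R(z,i\tau)\|\le C\sum_n(1+n)^{-1/6}|\La_n-2j|^{-1}$, which tends to zero.
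\end{proof}

\begin{prop}\label{one}
At least one channel is open.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the set of $(z,F)$, $\Im F>0$, for which some $f\ne0$ satisfies
\begin{equation}\label{Z}
f+VR(z,F)f=0,\qquad(\tilde\psi_{n,k_n},f)=0\quad\text{for all }n .
\end{equation}
Because of the second condition, \eqref{Z} is unaffected when a contour is moved across its pole. Near a given point we may thus freeze the contours, which makes $R$ holomorphic. Since $VR$ is compact, \eqref{Z} then reduces to a family of linear equations in finitely many unknowns, with holomorphic coefficients. Hence $\mathcal Z$ is an analytic set, given locally by the vanishing of minors.

Let $\mathcal Z'$ be the closed set of non-isolated points of $\mathcal Z$. Each of them lies on a non-constant holomorphic disc in $\mathcal Z$. Suppose that all channels are closed. Then $(E^\up(i\tau),i\tau)\in\mathcal Z'$ for small $\tau$. By Lemma \ref{imag} we can fix $j$ with $2j>E_0$ such that $\mathcal Z$ contains no point $(z,i\tau)$ with $\Re z=2j$. The set
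$$J=\{\tau>0:(z,i\tau)\in\mathcal Z'\text{ for some }z\text{ with }\Re z<2j\}$$
is not empty. By Lemma \ref{imag} the points $(z,i\tau)\in\mathcal Z$ with $\Re z\le2j$ form a bounded set. So $J$ is bounded, and it is closed in $(0,\infty)$.

It is also open. Indeed, $F$ cannot be constant on a disc through $(z,i\tau)\in\mathcal Z'$. Otherwise the analytic set $\{z':(z',i\tau)\in\mathcal Z\}$ would be all of $\C$, contrary to the choice of $j$. So the open mapping theorem applies to $F$ on this disc. Thus $J=(0,\infty)$, a contradiction.
\end{proof}

\begin{prop}\label{all}
Suppose that $\int V(x,y)\D y$ is not zero for almost every $x$ simultaneously, that is $\int V(\cdot,y)\D y\not\equiv0$, and that $E_0\notin\{2,4,6,\dots\}$. Then every channel is open.
\end{prop}

\begin{proof}
The numbers $d_l$ are distinct. Let $m$ be the open channel with the least $d_m$, and suppose that closed channels exist. For closed $l$ the functions $T_{lq}^\up$, $T_{lq}^\dn$ have no pole in $D$, for any $q$. We first show that
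\begin{equation}\label{zero}
T_{lm}^\up(z,F)\equiv0\qquad\text{for every closed }l .
\end{equation}
The Taylor coefficients of $T^\#_{lm}$ at $z=E^\#$ are tempered. By the maximum principle $T^\up_{lm}\simeq T^\dn_{lm}$ in $D$, so corresponding coefficients also satisfy $\simeq$. Suppose that \eqref{zero} fails. Let $p\ge0$ be the least order at which one of the $T^\up_{lm}$, $l$ closed, has a coefficient $b(F)\not\equiv0$, and let $l=n$ realise it. By Lemma \ref{cartan},
$$T_{nm}^\#=(z-E^\#)^p\,U^\#(z),\quad\#\in\{\up,\dn\},\qquad U^\dn(E^\up)\simeq U^\up(E^\up)=b ,$$
with $U^\#$ holomorphic in $D$ and of size $O(e^{C/|F|})$.

Let $F>0$, and call a quantity negligible if it is $O(e^{-(d_m^2+c)/F^2})$. By \eqref{shift} and \eqref{sharp}, the difference $\Delta=E^\up-E^\dn$ equals, up to a negligible error,
$$\Delta_0=-\frac iF\,s_m^\dn\,e^{-k_m^2}\,a_m^\up\tilde a_m^\up,\qquad k_m=k_m(E^\up,F).$$
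In particular $\Delta^2$ is negligible. Now \eqref{jump} gives
$$T^\up_{nm}-T^\dn_{nm}=-\frac iF\sum_ls_l^\dn\,e^{-k_l^2}\,T^\dn_{nl}T^\up_{lm}.$$
We multiply by $(2\pi i)^{-1}(z-E^\up)^{-p}$ and integrate over the circle $|z-E^\up|=F$.

On the left, $T^\up_{nm}$ contributes zero. Since $(z-E^\dn)^p=(z-E^\up+\Delta)^p$, the other term contributes $-p\Delta_0b$ up to a negligible error. On the right, a closed $l$ contributes zero, because $T_{nl}^\dn$ is holomorphic and $T^\up_{lm}$ vanishes at $E^\up$ to order at least $p$. The open $l\ne m$ are negligible by \eqref{sharp}. For $l=m$ we may replace $T^\dn_{nm}$ by $T^\up_{nm}$ with a negligible error, and the residue is then $\Delta_0b$.

Hence $(p+1)\Delta_0b$ is negligible, that is $b\,a_m^\up\tilde a_m^\up\simeq0$. By Lemma \ref{cartan} this product vanishes identically, although none of its factors does. This proves \eqref{zero}.

Fix a closed $n$. Let $I$ be the component of $\R\setminus\{\La_0,\La_1,\dots\}$ which contains $E_0$. The function
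$${\det}_2(1+VR)\,\big(\tilde u_n,(1+VR)^{-1}Vu_m\big),\qquad R=R(z,i\tau),$$
is real analytic on the connected set $\{\Re z\in I,\ \tau>0\}$. By \eqref{zero} it vanishes identically. Take $z=E_0-i\tau X$ with $X\in\R$ and let $\tau\to\infty$. Then $k_n,k_m\to X$, and $\|R\|\to0$ by Lemma \ref{imag}. Therefore
$$\int h_n(x-X)h_m(x-X)\Big(\int V(x,y)\D y\Big)\D x=0\qquad\text{for all }X\in\R .$$
The Fourier transform of $h_nh_m$ is a nonzero polynomial times a Gaussian. So $\int V\D y\equiv0$, contrary to the assumption.
\end{proof}

\section{Main results}\label{main}

We state the results for arbitrary $B>0$. Recall that $d$ is the distance from the discrete eigenvalue $E_0$ of $H(0)$ to the Landau levels.

\begin{thm}\label{T1}
Let $V$ satisfy $(G_\nu)$ and let $E_0$ have multiplicity $r$. For small $F$ there are exactly $r$ resonances near $E_0$, all at distance $O(F)$ from it. The largest of their widths, $\Gamma(F)$, satisfies
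\begin{equation}\label{upper}
\limsup_{F\to0}F^2\log\Gamma(F)\le-Bd^2\sqrt{\frac{\nu}{\nu+B}} .
\end{equation}
For every $\nu>0$ there are $V$, with bounded support in $y$, and $E_0$ for which equality holds. If $V$ satisfies $(K)$, then $\Gamma(F)\le\exp(-Bd^2/F^2+C/F)$.
\end{thm}

\begin{proof}
We use Proposition \ref{golden}. By \eqref{wpsi},
$$|(\tilde\psi_{n,k_n},f)|^2\le\|w_\sigma\tilde\psi_{n,k_n}\|^2\le Ce^{t_0\La_n-\gamma(\sigma)k_n^2}.$$
Since $\Re E=E_0+O(F)$, summation gives $\Gamma\le\exp(-\gamma(\sigma)d^2/F^2+C/F)$. By \eqref{sig}, $\gamma(\sigma)$ is as close to $\kappa$ as we wish if $\sigma$ is close to $\sigma_*$ and $t_0$ is large. This proves \eqref{upper}. Under $(K)$ we use \eqref{sharp} instead. The case of equality is constructed in Appendix \ref{appC}.
\end{proof}

\begin{thm}\label{T2}
Let $V$ satisfy $(K)$ and let $E_0$ be simple. There are a Landau level $\La$ and constants $C,c>0$ with the following properties, where $d_*=|\La-E_0|$.
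\begin{enumerate}
\item For all small $F$ we have $\Gamma(F)\le\exp(-Bd_*^2/F^2+C/F)$.
\item If $\delta$ is small and $1\le t\le c/\delta$, then
$$\Gamma(F)\ge\exp(-Bd_*^2/F^2-Ct/F)$$
for all $F\in[\delta,2\delta]$ outside a set of measure at most $\delta e^{-t}$.
\item If $\int V(\cdot,y)\D y\not\equiv0$ and $E_0\notin\{2B,4B,\dots\}$, then $d_*=d$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{one} there is an open channel $m$ with the least $d_m$. Put $\La=\La_m$. By \eqref{shift} and \eqref{sharp}, both $|E^\up-E^+|$ and $|E^\up-E^\dn|=2|\Im E^\up|$ are at most $\exp(-d_m^2/F^2+C/F)$. This gives the first statement.

For the second we keep only the term $n=m$ in \eqref{width}. Since $f^+\simeq f^\up$ and $\Re E^+\simeq E^\up$, we obtain
$$\Gamma(F)\ge\exp(-d_m^2/F^2-C/F)\,\big|a_m^\up(F)+O(e^{-c/F^2})\big|^2 .$$
Now apply Lemma \ref{cartan} to $a_m^\up$. The error term is harmless as long as $t\delta$ is small. The third statement follows from Proposition \ref{all}.
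\end{proof}

\begin{rem}
Every nonzero $V$ satisfying $(K)$ obeys the condition $\int V\D y\not\equiv0$ for all but finitely many directions of the electric field. Otherwise its Fourier transform, which is entire, would vanish on infinitely many lines through the origin.
\end{rem}

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{T2} there is a set $\mathcal E$, with $|\mathcal E\cap(0,\delta)|=O(\delta^N)$ for every $N$, such that the life-time satisfies
$$\frac1{\Gamma(F)}=\exp\Big(\frac{Bd_*^2}{F^2}+O\Big(\frac{\log^2F}F\Big)\Big),\qquad F\to0,\ F\notin\mathcal E .$$
The small fields $F>0$ with $\Gamma(F)=0$ are isolated.
\end{cor}

\begin{proof}
Take $t=\log^2\delta$ on dyadic intervals. For the last claim note that $\Gamma$ is real analytic by \eqref{plus} and does not vanish identically.
\end{proof}

The exceptional set is really present, even for an attractive smooth well.

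\begin{thm}\label{T3}
For every $B>0$ there are $F_0>0$ and $V\in C_0^\infty(\R^2)$, $V\le0$, with the following properties. The lowest eigenvalue of $H(0)$ is $E_0=B/3$, and it is simple. For every $F_j=3^{-j}F_0$, $j\in\N$, the resonance issuing from $E_0$ is real and is an eigenvalue of $H(F_j)$.
\end{thm}

The proof is given in Appendix \ref{appB}. Note that Theorem \ref{T2} applies to this potential, with $d_*=d$.

\subsubsection*{Conclusion}

The exponent $Bd^2/F^2$ found in \cite{GM} for a point interaction governs compactly supported potentials as well, under the conditions of Theorem \ref{T2}. A Gaussian tail can reduce it by the factor $\sqrt{\nu/(\nu+B)}$, and by no more. In contrast with the point interaction, interference can suppress the decay completely at isolated fields, and these fields can accumulate at zero.

Some questions remain. We have no general lower bound for degenerate eigenvalues or for potentials of unbounded support. We do not know whether the two conditions in the third part of Theorem \ref{T2} are needed. Our two examples are not analytic in $x$, so they do not settle the optimality of \eqref{upper}, or the existence of eigenvalues, within the narrower class of \cite{FK}.

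\appendix

\section{Proof of Lemma \ref{cartan}}\label{appA}

By reflection we may assume that $a$ is defined in $S$. Put $\alpha=\pi/2+\theta/4$ and $\rho=\pi/(2\alpha)<1$. For large $s>0$ the function $g(\zeta)=a(i/(\zeta+s))$ is holomorphic in the closed sector $|\arg\zeta|\le\alpha$, and $|g|\le e^{C_1(1+|\zeta|)}$ there. Let $R=1/\delta$ and $U=\{|\zeta|<2R,\ |\arg\zeta|<\alpha\}$. Consider
$$G(\zeta)=g(\zeta)\exp\big(-C_1+C_2\zeta-C_3R^{1-\rho}\zeta^\rho\big),\qquad C_2=C_1/\sin(\theta/8).$$
We have $|G|\le1$ where $|\arg\zeta|\ge\pi/2+\theta/8$. On the rest of the arc $|\zeta|=2R$ we have $\Re\zeta^\rho\ge cR^\rho$, so $|G|\le1$ there too if $C_3$ is a large constant. Hence $|G|\le1$ in $U$. Fix $\zeta_0>0$ with $g(\zeta_0)\ne0$. Then $-\log|G(\zeta_0)|\le CR^{1-\rho}$.

We map $U$ onto the unit disc by $\omega=\varphi((\zeta/2R)^\rho)$, where $\varphi$ is a fixed conformal map of the right half-disc. The image $\omega_0$ of $\zeta_0$ satisfies $1-|\omega_0|\ge cR^{-\rho}$. The interval $[\delta,2\delta]$ is carried into a fixed disc $|\omega|\le r_0<1$, and the map $F/\delta\mapsto\omega$ is bi-Lipschitz on it, uniformly in $\delta$. The Blaschke factorisation gives
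$$-\log|G|=h(\omega)+\sum_{j\ge1}\log\Big|\frac{1-\bar\omega_j\omega}{\omega-\omega_j}\Big| ,$$
where $h\ge0$ is harmonic and $\omega_j$ are the zeros. At $\omega_0$ the $j$-th term is at least $c(1-|\omega_j|)(1-|\omega_0|)$, and $h(\omega_0)\ge c(1-|\omega_0|)h(0)$ by Harnack's inequality. Therefore
$$h(0)+\sum_{j\ge1}(1-|\omega_j|)\le CR .$$
In $|\omega|\le r_0$, the function $h$ and the zeros with $|\omega_j|>(1+r_0)/2$ thus contribute at most $CR$. The other zeros are $N\le CR$ in number. By Cartan's lemma \cite{Le}, the product of their distances to $\omega$ is at least $(\eta/e)^N$ outside discs whose radii add up to at most $2\eta$. With $\eta=ce^{-t}$ we get $-\log|G|\le CRt$ for $F\in[\delta,2\delta]$ outside a set of measure $\delta e^{-t}$. Since $|g|\ge e^{-CR}|G|$ in $U$, the lemma follows. \qed

\section{Proof of Theorem \ref{T3}}\label{appB}

We shall make the Fourier transform in $y$ of the resonant state $f$ vanish at all the $k_n$. The fields are chosen so that the frequencies required for different $F_j$, and their negatives, never collide.

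\subsubsection*{The ground state}

Let $\chi\in C_0^\infty(-\epsilon,\epsilon)$ with $0\le\chi\le1/\epsilon$ and $\int\chi=1$, and let $\Omega=(-2\epsilon,2\epsilon)^2$. The set
$$\mathcal K=\{u\in C(\overline\Omega,\R):\|u-1\|_{C^{1/4}}\le1/2\}$$
is convex and compact in $C(\overline\Omega)$. For $u\in\mathcal K$ put $\varrho_u=\chi(x)\chi(y)u(x,y)$. By \eqref{Q} with $F=0$ and $t_0=\infty$, the kernel of $R(1/3,0)$ is $-\frac1{2\pi}\log|\bx-\bx'|+O(1)$ near the origin. Hence, as operators on $C(\overline\Omega)$,
$$\frac{2\pi}{\log(1/\epsilon)}\,R(1/3,0)\varrho_u=1\otimes\varrho_u+O\big(1/\log(1/\epsilon)\big),\qquad\tfrac12\le\textstyle\int\varrho_u\le\tfrac32 .$$
We fix $\epsilon$ small. Then $R(1/3,0)\varrho_u$ has a simple largest eigenvalue $1/\lambda_u>0$, and its eigenfunction is uniformly close to a nonzero constant on $\overline\Omega$. By the Birman--Schwinger principle, $E_0=1/3$ is the simple lowest eigenvalue of $H_L+V_u$, where $V_u=-\lambda_u\varrho_u$. The potential $V_u$ depends continuously on $u$.

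\subsubsection*{The equations}

For large $M$ put $F_j=2/(3^{j+1}M)$. Let $E(F_j)$ be the resonance for $V_u$, let $f_j$ be its state as in Proposition \ref{golden}, and put $\phi_j=-R^+f_j$. Then $f_j=V_u\phi_j$ and
\begin{equation}\label{pde}
(H_L-F_jp_y+V_u-E(F_j))\phi_j=0 .
\end{equation}
By Lemma \ref{cont}, Remark \ref{unif} and elliptic regularity, $\phi_j$ is within $O(F_j)$ of a multiple of the ground state in $H^2(\Omega)$. We normalise it by $\phi_j(0)=1$. Then $\phi_j$ and $1/\phi_j$ are bounded in $H^2(\Omega)$, uniformly in $j$, $u$ and large $M$, and they depend continuously on $u$. The poles are
$$k_l(\Re E(F_j),F_j)=M\,3^j(3l+1)+\beta_j,\qquad\beta_j=\frac{1/3-\Re E(F_j)}{F_j}=O(1).$$
Every nonzero integer has a unique representation $\pm3^j(3l+1)$ with $j\in\N$ and $l\in\Z$. We put
$$\Phi_m=e^{-i\beta_jy}\phi_j,\quad\Phi_{-m}=\overline{\Phi_m}\quad\text{for }m=3^j(3l+1),\qquad\Phi_0=1 .$$
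Our aim is to find $u$ such that
\begin{equation}\label{moment}
\int\chi(y)u(x,y)\Phi_m(x,y)e^{-iMmy}\D y=0\qquad\text{for all }|x|\le\epsilon,\ m\ne0 .
\end{equation}

Let $\chi_1\in C_0^\infty(-2\epsilon,2\epsilon)$ be real and equal to $1$ on $[-\epsilon,\epsilon]$. For $m\ne m'$ define
$$A_{mm'}(x)=\int g_{mm'}(x,y)\,e^{-iM(m-m')y}\D y,\qquad g_{mm'}=\chi_1(x)\chi(y)\frac{\Phi_m}{\Phi_{m'}} .$$
We solve the linear system
\begin{equation}\label{lin}
c_0=1,\qquad c_m+\sum_{m'\ne m}A_{mm'}c_{m'}=0\quad(m\ne0)
\end{equation}
for functions $c_m(x)$, and put
$$u^*=\sum_{m\in\Z}c_m(x)\,e^{iMmy}/\Phi_m .$$
By \eqref{lin}, the conditions \eqref{moment} hold with $u^*$ in place of $u$, the $\Phi_m$ being those of $u$. So we need a fixed point of $u\mapsto u^*$.

\subsubsection*{The fixed point}

Let $s\ge0$, and suppose that the $\Phi_m$ and $1/\Phi_m$ are bounded in $H^{s+2}(\Omega)$. This holds for $s=0$. Then $g=g_{mm'}$ and $yg$ are bounded in $H^{s+2}(\R^2)$. The Sobolev inequality in the variable $\omega$ gives
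$$\sup_\omega\int(1+|\xi|+|\omega|)^{2s+4}|\hat g(\xi,\omega)|^2\D\xi\le C_s .$$
By the Schwarz inequality,
$$\int(1+|\xi|+|\omega|)^{s+1/4}|\hat g(\xi,\omega)|\D\xi\le C_s|\omega|^{-5/4}.$$
Write $A_{mm'}(x)=\int e^{i\xi x}\hat A_{mm'}(\xi)\D\xi$, and similarly for $c_m$. With
$$\alpha_q=\sum_{n\ne0}\ \sup_{m-m'=n}\int(1+|\xi|+M|n|)^q|\hat A_{mm'}(\xi)|\D\xi$$
we have shown that $\alpha_{s+1/4}\le C_sM^{-5/4}$. In particular $\alpha_0\le1/2$ for large $M$. So \eqref{lin} is solved by the Neumann series
$$c_m=\sum_{N\ge1}(-1)^N\sum_{m_1,\dots,m_{N-1}\ne0}A_{mm_1}A_{m_1m_2}\cdots A_{m_{N-1}0},\qquad m\ne0,$$
where $A_{mm}=0$. The weight of a sum of $N$ frequencies is at most $N^q$ times the sum of their weights. Hence, for $q=s+1/4$,
\begin{equation}\label{cm}
\sum_{m\ne0}\int(1+|\xi|+M|m|)^q|\hat c_m(\xi)|\D\xi\le\sum_{N\ge1}N^{q+1}\alpha_q\alpha_0^{N-1}\le C_sM^{-5/4}.
\end{equation}
We have $c_{-m}=\overline{c_m}$, so $u^*$ is real. Since $H^2(\Omega)\subset C^{1/4}(\overline\Omega)$, the case $s=0$ of \eqref{cm} gives $\|u^*-1\|_{C^{1/4}}\le CM^{-5/4}$. We fix $M$ so large that $u^*\in\mathcal K$. All the series converge uniformly in $u$, so $u\mapsto u^*$ is continuous on $\mathcal K$. Schauder's theorem provides a fixed point $u$, and we put $V=V_u\le0$.

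Suppose that $u\in H^s(\Omega)$. Then $V\in H^s(\R^2)$. Elliptic regularity in \eqref{pde} shows that the $\Phi_m$, and hence the $1/\Phi_m$, are bounded in $H^{s+2}(\Omega)$. These functions are multipliers of $H^{s+1/4}(\Omega)$, so \eqref{cm} gives $u=u^*\in H^{s+1/4}(\Omega)$. By induction $u$ is smooth, and $V\in C_0^\infty(\R^2)$.

\subsubsection*{The eigenvalues}

Let $\hat f_j(x,k)$ be the Fourier transform of $f_j$ in $y$. By \eqref{moment}, $\hat f_j(\cdot,k_l)=0$ for all $l$. So $E=E(F_j)$ is real by \eqref{width}. As $\hat f_j\in H^1(\R_k;L^2(\R_x))$, Hardy's inequality gives
$$\sum_l\int\frac{|(\tilde\psi_{l,k},f_j)|^2}{(k-k_l)^2}\D k\le\int\frac{\|\hat f_j(\cdot,k)\|^2}{\min_l(k-k_l)^2}\D k<\infty .$$
By \eqref{spec} this means that $f_j$ lies in the range of $H_L-F_jp_y-E$, and that $R(E+i\eta,F_j)f_j$ converges in $L^2(\R^2)$ as $\eta\downarrow0$. The limit is $-\phi_j$. Thus $\phi_j$ is in the domain of the operator, and by \eqref{pde} it is an eigenfunction. \qed

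\section{Equality in \eqref{upper}}\label{appC}

We add to a compactly supported potential a chain of small bumps, along which the electron hops to the point where it can leave. Take $\sigma=\nu/2$, and consider potentials which vanish for $|y|>1$, with the norm $\|V\|_\nu=\sup e^{\nu x^2}|V|$. Let $V_1$ be real and compactly supported, with a simple eigenvalue $E_0<1$ and eigenfunction $\phi_1$. Appendix \ref{appB} provides one. Put $X=d/F$.

\begin{lem}\label{chain}
For every $\varepsilon>0$ and all small $F$ there is a real, compactly supported $V$ with $\|V-V_1\|_\nu\le F$ whose resonance near $E_0$ has width at least $\exp(-(\kappa+\varepsilon)X^2)$.
\end{lem}

Apply the lemma repeatedly, with $\varepsilon_n\to0$ and fields $F_n\to0$, taking each new potential as the next $V_1$. For fixed $F$ the resonance is continuous in $V$. If $F_n$ decreases fast enough, the potentials therefore converge, the eigenvalue stays simple and below $1$, and each width $\Gamma(F_n)$ changes in the limit by at most a factor $2$. The limit potential gives equality in \eqref{upper}. It remains to prove the lemma.

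\subsubsection*{The Green function}

Let $G$ be the kernel of $R^+(z,F)$, where $z=E_0+O(F)$ and $|\Im z|\le F/2$. Suppose that $|y|,|y'|\le1$, $|x|,|x'|\le(1-\kappa/2)X$ and $|x-x'|\ge1/2$. We use \eqref{split} with $t_0=1/F$ and $\mathcal C_n=\R+i$. The denominators are at least $F/2$. By \eqref{mehler} and the Schwarz inequality, the kernel of the sum over $n$ is at most
$$CF^{-1}\exp\Big(-X+\frac{x+x'}2-\frac{(x-x')^2}4\Big)\le e^{-cX}e^{-(x-x')^2/4}.$$
In \eqref{Q} we have $\Re z+F(x+x')/2\le1-c$ and $t^2F^2\coth t\le C$. Hence
\begin{equation}\label{Gup}
|G|\le Ce^{-(x-x')^2/4}.
\end{equation}
For $|\Im z|\le F^2$, Cauchy's estimate gives the same bound for $F\partial_zG$. If in addition $|y-y'|\le2F^2$ and $x+x'\ge0$, the integrand in \eqref{Q} has phase $O(F)$. Keeping only $t\in[\log X,\log X+1]$ we get
\begin{equation}\label{Glow}
\Re G\ge F^Ce^{-(x-x')^2/4}.
\end{equation}

\subsubsection*{The chain}

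Let $v=V_1\phi_1$. For complex $V$ near $V_1$ let $z$ be the resonance, let $f$ be its state normalised by $\langle v,f\rangle=1$, and put $\phi=-R^+f$. Since the pole at $F=0$ is simple, the map
\begin{equation}\label{inv}
(h,\zeta)\mapsto(1+VR^+)h+\zeta\,V\partial_zR^+f
\end{equation}
from $\{h\in\mathcal H:\langle v,h\rangle=0\}\times\C$ to $\mathcal H$ has a uniformly bounded inverse. In particular $z$ and $f$ are holomorphic in $V$. If $\|V-V_1\|_\nu=O(F)$, then $z=E_0+O(F)$. If moreover $V$ is real, then $\Im z\simeq0$ by Remark \ref{unif}.

By unique continuation there is a point $(x_0,y_0)$, with $|y_0|\le1/2$ and $x_0>0$, which lies at least one unit to the right of $\supp V_1$ and at which $\phi_1\ne0$. Fix a large integer $J$ and put
$$q=\frac{1-\kappa}{1+\kappa},\qquad x_i=(1-\kappa)q^{J-i}X\quad(1\le i\le J).$$
Constants may now depend on $J$. Let $B_i$ be the disc of radius $F^2$ around $(x_i,y_0)$. Define
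$$L_{-1}(V)=\int_{B_0}\phi,\qquad L_i(V)=\int_{B_{i+1}}\phi\quad(0\le i<J),\qquad L_J(V)=(\tilde\psi_{0,k_0},f),$$
where $k_0=k_0(z,F)$. Put $S_i=(x_{i+1}-x_i)^2/4$ for $i<J$, and $S_J=(X-x_J)^2/2$. For $V^{(0)}=V_1$, the function $\phi$ converges locally uniformly to a nonzero multiple of $\phi_1$. So $|L_{-1}(V^{(0)})|\ge cF^4$.

We construct real potentials $V^{(i+1)}=V^{(i)}+t_iW_i$, $0\le i\le J$, with $|t_i|\le1$ and $|W_i|\le Fe^{-\nu x^2}1_{B_i}$, such that
\begin{equation}\label{step}
|L_i(V^{(i+1)})|\ge\exp(-\nu x_i^2-S_i-CX)\,|L_{i-1}(V^{(i)})| .
\end{equation}
Let $V=V^{(i)}$, which is supported in $x\le x_i-1$, and let $W$ be supported in $B_i$. A dot denotes the derivative at $t=0$ along $V+tW$. Then $\dot f=W\phi+h$ with $h=V\dot\phi$, and \eqref{inv} maps $(h,\dot z)$ to $-VR^+W\phi$. By \eqref{Gup},
$$|\dot z|+\|h\|_{L^1}\le C\|W\phi\|_{L^1}.$$
We have $\dot\phi=-R^+W\phi-R^+h-\dot z\,\partial_zR^+f$. The contribution of $W\phi$ to $\dot L_i$ is $\int\ell_iW\phi$, where
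$$\ell_i(\bx')=-\int_{B_{i+1}}G(\bx,\bx')\D\bx\quad(i<J),\qquad\ell_J=\tilde\psi_{0,k_0}.$$
The functions $h$ and $f$ are supported at least $1/2$ to the left of $B_i$. For $i<J$ we use \eqref{Gup} and \eqref{Glow}, and for $i=J$ the explicit Gaussian $\tilde\psi_{0,k_0}$ with $k_0=X+O(1)$. In both cases
$$\Big|\dot L_i-\int\ell_iW\phi\Big|\le e^{-cX}\inf_{B_i}|\ell_i|\;\|W\phi\|_{L^1},\qquad\inf_{B_i}|\ell_i|\ge e^{-S_i-CX}.$$
Take for $W_i$ the function $Fe^{-\nu x^2}1_{B_i}$ times the sign of $\Re(\ell_i\phi)$ or of $\Im(\ell_i\phi)$. One of the two choices gives $|\int\ell_iW_i\phi|\ge\frac12F\int_{B_i}e^{-\nu x^2}|\ell_i\phi|$. Since $\int_{B_i}|\phi|\ge|L_{i-1}(V)|$, the derivative $|\dot L_i|$ obeys the lower bound in \eqref{step}.

The function $L(t)=L_i(V+tW_i)$ is holomorphic and bounded by $e^{CX^2}$ for $|t|\le2$. Bernstein's inequality $|P'(0)|\le N\sup_{[-1,1]}|P|$, applied to its Taylor polynomial $P$ of degree $N=\lceil X^3\rceil$, gives
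$$|L'(0)|\le N\Big(\sup_{[-1,1]}|L|+2^{-N}e^{CX^2}\Big).$$
By induction $|L'(0)|\ge e^{-CX^2}$, so the last term is irrelevant. Hence \eqref{step} holds for some $t_i\in[-1,1]$.

We now multiply the inequalities \eqref{step}. Since $\nu=\kappa^2/(1-\kappa^2)$,
$$\sum_{i=0}^J(\nu x_i^2+S_i)\le\frac{\kappa^2X^2}2+\frac{(1-\kappa)^2X^2}{1-q^2}\Big(\nu+\frac{(1-q)^2}4\Big)+\frac{x_1^2}4+C=\frac{\kappa X^2}2+\frac{x_1^2}4+C .$$
So $V=V^{(J+1)}$ satisfies $|L_J|^2\ge\exp(-\kappa X^2-x_1^2/2-CX)$. Replacing $k_0$ by $\Re k_0$ changes $L_J$ by $O(\Gamma/F)$, so \eqref{width} gives $|L_J|^2\le CF^{-2}\Gamma$. For large $J$ we have $x_1^2\le\varepsilon X^2$, and Lemma \ref{chain} follows. \qed

\end{document}
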